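\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positive semidefinite matrices on a simplicial complex]
{On inequalities for positive semidefinite matrices supported on a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex determines the convex cone of all sums of positive semidefinite matrices supported on its faces. Drton and Yu showed that, for a chordless cycle, this cone is cut out by determinants in which the signs of some entries have been changed. We find all complexes for which such a description is valid. They are characterized by a combinatorial condition that can be checked in polynomial time. For every other complex, the cone has a non-exposed face and is not the solution set of any finite system of polynomial inequalities. The same condition classifies the complexes of extreme local rank at most one, which were studied by Shu.
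\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex with finite vertex set $V$. Its faces with two and three elements are called edges and triangles. A \emph{hollow triangle} is a set of three pairwise adjacent vertices that is not a face. For $A\subseteq V$, we write $\Delta_A$ for the induced subcomplex, $\Delta-A$ for $\Delta_{V\setminus A}$, and $X_A$ for the $A\times A$ submatrix of a matrix $X$. Let $\SSS(\Delta)$ be the space of real symmetric $V\times V$ matrices whose off-diagonal entries vanish outside the edges of $\Delta$.

Drton and Yu \cite{DY} considered the polynomial map
$\phi_\Delta(\gamma)=\sum_{F\in\Delta}\gamma_F\gamma_F^T$,
in which each vector $\gamma_F\in\R^V$ is supported in $F$. By \cite[Lemma~1.1, Thm.~2.1]{DY}, its image is the convex cone
\[
K(\Delta)=\operatorname{cone}\{\,zz^T : z\in\R^V,\ \supp(z)\in\Delta\,\},
\]
which is closed and full-dimensional in $\SSS(\Delta)$. Its dual under the trace inner product is
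\[
P(\Delta)=\{\,X\in\SSS(\Delta): X_F\succeq0\text{ for all }F\in\Delta\,\}.
\]
A matrix $X\in P(\Delta)$ is \emph{locally of rank one} if every $X_F$, $F\in\Delta$, has rank at most one.

Our subject is the description of $K(\Delta)$ by inequalities. A \emph{signing} of a complex assigns numbers $\eps_{ij}=\eps_{ji}=\pm1$ to the edges such that $\eps_{ij}\eps_{jk}\eps_{ik}=1$ on every triangle. We set $\eps_{ii}=1$. The signing is \emph{trivial} if $\eps_{ij}=s_is_j$ for some signs $s_i$. Let $\Sigma_A^\eps$ be the matrix obtained by multiplying the entries of $\Sigma_A$ by those of a signing $\eps$ of $\Delta_A$.

\begin{lemma}\label{lem:signs}
If $\Sigma\in K(\Delta)$, then $\Sigma_A^\eps\succeq0$ for every $A\subseteq V$ and every signing $\eps$ of $\Delta_A$. In particular,
\begin{equation}\label{eq:signs}
\det(\Sigma_A^\eps)\ge0\qquad\text{for all such $A$ and $\eps$.}
\end{equation}
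\end{lemma}

\begin{proof}
We may assume that $\Sigma=zz^T$, where $\supp(z)$ is a face containing some $b\in A$. Then $\Sigma_A^\eps=yy^T$, with $y_i=\eps_{bi}z_i$ on $A\cap\supp(z)$ and $y_i=0$ elsewhere.
\end{proof}

\begin{example}
Suppose the facets of $\Delta$ are the edges of a cycle. Up to trivial signings, one can only negate a single edge. So \eqref{eq:signs} says that $\Sigma$ is positive semidefinite and that its determinant stays non-negative when one pair of off-diagonal entries is negated. The main result of Drton and Yu \cite[Thm.~5.3]{DY} is that these conditions describe $K(\Delta)$.
\qed
\end{example}

The inequalities \eqref{eq:signs} are known to be sufficient in several other cases. For clique complexes of chordal graphs, $\Sigma\succeq0$ is enough \cite{AHMR}. For one-dimensional complexes, sufficiency follows from the description of the matrices of factor width two by Boman, Chen, Parekh and Toledo \cite{BCPT}; see also \cite{BR}. The closest earlier work is by Shu \cite{Shu1,Shu2}, who studied the complexes for which all extreme rays of $P(\Delta)$ are locally of rank one. He related these rays to signings. He also showed that the class is closed under cones and under gluing at a vertex, and that it contains the \emph{thickened graphs}, in which the edges of a graph are replaced by chordal clique complexes. In the other direction, extreme rays of higher local rank are constructed in \cite{GKS,Shu1}. To our knowledge, the class has not been characterized, and it has not been determined when inequalities other than \eqref{eq:signs} can describe $K(\Delta)$.

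\begin{example}\label{ex:tripod}
Let $\Delta$ have facets $\{1,2,3\}$, $\{1,4\}$, $\{2,4\}$ and $\{3,4\}$. It differs from a graph by a single triangle. Nevertheless, Theorem~\ref{thm:main} shows that no finite system of polynomial inequalities has $K(\Delta)$ as its solution set.
\qed
\end{example}

This paper settles both questions for all simplicial complexes. In Section~\ref{sec:roots}, we define a combinatorial class of \emph{tame} complexes. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:tame}, is a dichotomy. If $\Delta$ is tame, then \eqref{eq:signs} describes $K(\Delta)$. If it is not, then $K(\Delta)$ is neither basic closed semi-algebraic nor facially exposed. The second half takes most of the work. Section~\ref{sec:sections} gives operations that preserve these two properties of the cone, and Section~\ref{sec:metrics} gives an obstruction to both. Sections~\ref{sec:homology} and~\ref{sec:existence} deduce tameness from the absence of this obstruction. Section~\ref{sec:statistics} treats consequences for hidden variable models.

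\section{Roots and plates}\label{sec:roots}

A set of vertices $A$ is \emph{connected} if the subcomplex it induces is connected. We write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$. The link $\lk(S)$ of a face $S$ consists of the faces $F$ disjoint from $S$ for which $F\cup S$ is a face. If $\Gamma$ is a complex on vertices outside $S$, then the join $S*\Gamma$ consists of all subsets of the sets $S\cup F$, $F\in\Gamma$.

A vertex $h$ of a connected complex $Q$ is a \emph{root} if $Q$ can be grown from the single vertex $h$ by repeating the following step: choose a non-empty face $S$ and an arbitrary complex $\Gamma$ on new vertices, and add $S*\Gamma$. For instance, the apex of a cone is a root. So is every vertex of the clique complex of a connected chordal graph, because a perfect elimination ordering can end at any vertex.

Roots can be recognized by the Euler characteristic $\chi$, where the empty complex has $\chi=0$. If $A$ and $T\ne\emptyset$ are disjoint sets of vertices, then inclusion-exclusion gives
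\begin{equation}\label{eq:euler}
\sum_{U\subseteq T}(-1)^{|T\setminus U|}\bigl(\chi(Q_{A\cup U})-1\bigr)
=\sum_{F\in Q:\;T\subseteq F\subseteq A\cup T}(-1)^{|F|-1}.
\end{equation}
Hence, $T$ is a face whenever the left hand side is non-zero.

\begin{lemma}\label{lem:root}
A vertex $h$ of a connected complex $Q$ is a root if and only if $\chi(Q_A)=1$ for every connected set $A$ containing $h$.
\end{lemma}

\begin{proof}
\emph{(Necessity)} Use induction, and let $S*\Gamma$ be the last join added. Removing the vertices of $\Gamma$ from $A$ leaves a connected set. If $A$ meets $\Gamma$, then it meets $S$, and restoring these vertices attaches a cone along a non-empty simplex. This does not change $\chi$.

\emph{(Sufficiency)} Let $Q\neq\{h\}$. By induction, it is enough to find a non-empty set $D\not\ni h$ such that $N(D)\cup\sigma$ is a face for every non-empty face $\sigma\subseteq D$. Then $Q$ arises from the connected complex $Q-D$ by adding $N(D)*Q_D$.

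If $h$ is adjacent to all other vertices, let $D$ consist of these. Apply \eqref{eq:euler} with $A=\emptyset$ and $T=\sigma\cup\{h\}$. Only $U=\emptyset$ contributes, so $T$ is a face.

Otherwise we follow a familiar argument for finding simplicial vertices in chordal graphs. Choose a connected set $A\ni h$ that is maximal subject to the complement $D$ of $A\cup N(A)$ being non-empty. By maximality, every vertex of $S=N(A)$ is adjacent to every vertex of $D$. In particular, $S=N(D)$. Apply \eqref{eq:euler} with $T=S\cup\sigma$. If $\emptyset\ne U\subseteq\sigma$, then $\chi(Q_{A\cup U})=2$. For all other $U$, the set $A\cup U$ is connected and $\chi(Q_{A\cup U})=1$. The sum is thus $\pm1$, and $T$ is a face.
\end{proof}

For a vector $x$, let $\sq(x)\in P(Q)$ be the orthogonal projection of $xx^T$ to $\SSS(Q)$. The next lemma extends Shu's result on cones \cite{Shu1}.

\begin{lemma}\label{lem:square}
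Let $h$ be a root of $Q$ and $X\in P(Q)$. Then there is a vector $x$ with $x_h^2=X_{hh}$ and $X-\sq(x)\in P(Q)$.
\end{lemma}

\begin{proof}
Start with $x_h=\sqrt{X_{hh}}$, and extend $x$ as $Q$ grows. When $S*\Gamma$ is added, we already have $x_Sx_S^T\preceq X_S$. So there is a vector $c$ supported in $S$ with $x_S=(Xc)_S$ and $c^TXc\le1$. Put $x_j=(Xc)_j$ for the vertices $j$ of $\Gamma$. On a new face $F\supseteq S$ we have $x_F=X_Fc_F$, and the Cauchy--Schwarz inequality gives $x_Fx_F^T\preceq X_F$.
\end{proof}

We now cut an arbitrary complex $\Delta$ into pieces. Replace each vertex $v$ by one copy for each connected component of $\lk(v)$. In each face $F$ with $|F|\ge2$, replace every $v\in F$ by the copy for the component that contains $F\setminus\{v\}$. This yields a complex $\tilde\Delta$ and a map $p:\tilde\Delta\to\Delta$ that is bijective on faces with at least two elements. We use $p$ to identify such faces.

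The connected components of $\tilde\Delta$ are the \emph{plates} of $\Delta$. The link of a vertex in a plate is isomorphic to a component of a link in $\Delta$, so it is connected. It follows that any two edges of a plate are joined by a \emph{gallery}, that is, a sequence of edges in which consecutive members lie in a common triangle.

Two distinct vertices $a,b$ of a plate $Q$ are \emph{tied} if $p(a)=p(b)$, or if $p(a)$ and $p(b)$ are joined by a path in $\Delta$ that uses no edge of $Q$. Consider the condition:
\begin{itemize}
\item[(T)] Every plate has a root and at most one tied pair, and both vertices of a tied pair are roots of the plate.
\end{itemize}
We call $\Delta$ \emph{tame} if all its induced subcomplexes satisfy (T).

\begin{example}
The plates of a graph are its edges, so graphs are tame. In Example~\ref{ex:tripod}, the plate $\{1,2,3\}$ has three tied pairs. The boundary of a simplex with at least four vertices is a single plate, and it has no root by Lemma~\ref{lem:root}.
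\qed
\end{example}

\begin{lemma}\label{lem:embed}
Let $R$ be a set of vertices of a plate $Q$ that contains all tied vertices. Then $p$ maps $Q-R$ isomorphically onto an induced subcomplex of $\Delta$, which is proper if $R\neq\emptyset$.
\end{lemma}

\begin{proof}
A vertex of $Q-R$ is not tied, so it shares its image with no other vertex of $Q$. For the same reason, an edge of $\Delta$ between images of vertices of $Q-R$ belongs to $Q$. Hence, every face of $\Delta$ on these images comes from $Q-R$.
\end{proof}

If (T) holds, we let $R(Q)$ be the tied pair of $Q$ if there is one, and a set consisting of one root otherwise.

\section{Tame complexes}\label{sec:tame}

A \emph{spectrahedron} is the solution set of a linear matrix inequality. A set is \emph{basic closed} if it is the solution set of finitely many polynomial inequalities $f_l\ge0$. A closed convex cone is \emph{facially exposed} if each of its faces is the zero set of a linear functional that is non-negative on the cone. The following is our main result.

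\begin{theorem}\label{thm:main}
For any simplicial complex $\Delta$, the following are equivalent:
\begin{enumerate}
\item A matrix $\Sigma\in\SSS(\Delta)$ is in the image $K(\Delta)$ of $\phi_\Delta$ if and only if it satisfies the inequalities \eqref{eq:signs}.
\item $K(\Delta)$ is a spectrahedron.
\item $K(\Delta)$ is basic closed.
\item $K(\Delta)$ is facially exposed.
\item All extreme rays of $P(\Delta)$ are locally of rank one.
\item $\Delta$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(Sufficiency of tameness)} That (6) implies (5) follows by induction on $|V|$ from Lemma~\ref{lem:embed} and Proposition~\ref{prop:suff} below.

Assume (5), and let $\Sigma$ satisfy \eqref{eq:signs}. All principal minors of $\Sigma_A^\eps$ occur in \eqref{eq:signs}, so $\Sigma_A^\eps\succeq0$. Let $X\in P(\Delta)$ be locally of rank one, and put $x_i=\sqrt{X_{ii}}$ and $A=\supp(x)$. As observed in \cite{Shu1}, the signs of the entries of $X$ form a signing $\eps$ of $\Delta_A$. Thus $\langle\Sigma,X\rangle=x_A^T\Sigma_A^\eps x_A\ge0$. The pointed cone $P(\Delta)$ is generated by its extreme rays, so $\Sigma\in K(\Delta)$. This proves (1).

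By Lemma~\ref{lem:signs}, (1) implies (2). Spectrahedra are basic closed, as one sees from principal minors, and they are facially exposed \cite[Cor.~1]{RG}.

\emph{(Necessity of tameness)} Each of (3) and (4) makes all induced subcomplexes of $\Delta$ mild in the sense of Section~\ref{sec:sections} (Corollary~\ref{cor:minors}). Mild complexes satisfy (T) by Proposition~\ref{prop:nec}.
\end{proof}

The cone of $m\times m$ matrices of factor width at most $k$ is $K(\Delta)$ for the complex of all subsets of $\{1,\dots,m\}$ with at most $k$ elements.

\begin{corollary}
For $3\le k<m$, the cone of $m\times m$ matrices of factor width at most $k$ is neither basic closed nor facially exposed. For $k\le2$ and $k=m$, it is a spectrahedron.
\end{corollary}

\begin{proof}
In the first case, any $k+1$ vertices induce the boundary of a simplex, which violates (T). The remaining, known, cases are graphs and simplices.
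\end{proof}

\begin{corollary}\label{cor:algorithm}
A complex is tame if and only if it satisfies \textup{(T)} and $Q-R(Q)$ is tame for every plate $Q$. Tameness can be decided in polynomial time from the list of facets.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:embed}, Proposition~\ref{prop:suff} and the theorem. Different plates share no edge, and $Q-R(Q)$ has fewer edges than $Q$. So the number of plates met in the recursion is at most the number of edges. Plates and tied pairs are found by computing connected components. To test whether $h$ is a root, construct $D$ greedily as in the proof of Lemma~\ref{lem:root}, check that $N(D)\cup(F\cap D)$ is a face for each facet $F$, and continue with $Q-D$. By that proof, all checks succeed if and only if $h$ is a root.
\end{proof}

\begin{example}
Let $C$ and $C'$ be disjoint four-cycles and $S$ an edge of $C$. Then $C\cup(S*C')$ is tame by Corollary~\ref{cor:algorithm}. It is not a cone or a thickened graph, and it has no cut vertex. If we instead identify $S$ with a spoke of the cone over $C'$, the result is not tame. Indeed, a vertex of $C'$ is then tied, and it is not a root because $\chi(C')=0$.
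\qed
\end{example}

We turn to the details of the proof of Theorem~\ref{thm:main}, beginning with sufficiency. The rotation used below is the standard device for rank one decompositions under one linear constraint \cite{SZ}.

\begin{proposition}\label{prop:suff}
If $\Delta$ satisfies \textup{(T)} and $Q-R(Q)$ has property \textup{(5)} for every plate $Q$, then $\Delta$ has property \textup{(5)}.
\end{proposition}

\begin{proof}
Let $X$ span an extreme ray of $P(\Delta)$, and let $X'\in P(Q)$ be its pull-back to a plate $Q$. We need to show that $X'$ is locally of rank one, and we may assume $X'\ne0$. Applying Lemma~\ref{lem:square} to the vertices of $R(Q)$ in turn gives
\[
X'=\sq(x)+\sq(y)+X'',
\]
where $X''\in P(Q)$ vanishes in the rows indexed by $R(Q)$, and $y=0$ if $|R(Q)|=1$. By assumption, $X''$ is a sum of matrices that are locally of rank one.

If $Q$ has a tied pair $a,b$, let $q(z)=X'_{bb}z_a^2-X'_{aa}z_b^2$. Then $q(x)+q(y)=0$. Rotating the pair $(x,y)$ preserves $\sq(x)+\sq(y)$, and by the intermediate value theorem some rotation achieves $q(x)=q(y)=0$. Picking a non-zero summand, we obtain $Y\in P(Q)$, locally of rank one, such that $X'-Y\in P(Q)$ and, if there is a tied pair, $X'_{bb}Y_{aa}=X'_{aa}Y_{bb}$.

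Delete the edges of $Q$ from the graph of $\Delta$, and let $H$ be a connected component of what remains. Any two vertices of $Q$ with images in $H$ are tied. So there is $\lambda_H\in[0,1]$ with $Y_{vv}=\lambda_HX'_{vv}$ for all vertices $v$ of $Q$ with $p(v)\in H$. Define $\hat Y\in\SSS(\Delta)$ to equal $Y$ on the edges of $Q$, and $\lambda_HX$ on the vertices and edges of each $H$. Every face of $\Delta$ belongs to $Q$ or has all its vertices and edges in one $H$. Therefore, $\hat Y$ and $X-\hat Y$ are in $P(\Delta)$. Since $X$ is extreme, $X'$ is a multiple of $Y$.
\end{proof}

\section{Sections and contractions}\label{sec:sections}

A closed convex cone $K$ is \emph{generically basic} if there are finitely many non-zero polynomials $f_l$ with
\begin{equation}\label{eq:sandwich}
\{f_l>0\text{ for all }l\}\ \subseteq\ K\ \subseteq\ \{f_l\ge0\text{ for all }l\}.
\end{equation}
Basic closed cones are generically basic. We call $\Delta$ \emph{mild} if $K(\Delta)$ is generically basic or facially exposed.

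\begin{lemma}\label{lem:section}
Let $K$ be a full-dimensional closed convex cone and $\iota$ a linear map into its ambient space. If $K$ is generically basic, or facially exposed, then $\iota^{-1}(K)$ has the same property.
\end{lemma}

\begin{proof}
Given \eqref{eq:sandwich}, choose $q\in K$ at which no $f_l$ vanishes. Let $g_l(y)$ be the lowest non-zero coefficient of $f_l(\iota y+tq)$ as a polynomial in $t$. If $\iota y\in K$, then $\iota y+tq\in K$ for $t>0$, so all $g_l(y)\ge0$. If all $g_l(y)>0$, then $\iota y+tq\in K$ for small $t>0$, so $\iota y\in K$.

The smallest face of $K$ containing a point $x$ is $\{x'\in K: x-tx'\in K\text{ for some }t>0\}$. Hence, the smallest face of $\iota^{-1}(K)$ containing $y$ is the preimage of the smallest face of $K$ containing $\iota y$. An exposing functional for the latter pulls back to one for the former.
\end{proof}

Let $\cN$ be a set of edges such that no triangle has exactly two edges in $\cN$. Then $\cN$ defines an equivalence relation on each face. Call a face \emph{reduced} if it contains no edge of $\cN$. Define the subspace
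\[
U_\cN=\{\,X\in\SSS(\Delta): X_F(e_i-e_j)=0\text{ whenever }\{i,j\}\in\cN,\ \{i,j\}\subseteq F\in\Delta\,\}.
\]
Let $\pi:\SSS(\Delta)\to U_\cN^*$ send $\Sigma$ to the functional $\langle\Sigma,\cdot\rangle$, and put $K_\cN=\pi(K(\Delta))$. The dual cone of $K_\cN$ is $P(\Delta)\cap U_\cN$.

\begin{lemma}\label{lem:collapse}
The cone $K_\cN$ is closed. If $K(\Delta)$ is generically basic, or facially exposed, then $K_\cN$ has the same property.
\end{lemma}

\begin{proof}
Write $K=K(\Delta)$. Adding up equivalent coordinates shows that $K_\cN$ is generated by the points $\pi(zz^T)$, where $z$ is a unit vector supported in a reduced face. These points form a compact set. They all take the value $1$ at the matrix in $U_\cN$ that has ones on the diagonal and on $\cN$, and zeros elsewhere. So $K_\cN$ is closed.

Let $\Sigma_0=\sum_{\{i,j\}\in\cN}(e_i-e_j)(e_i-e_j)^T\in K$. Then $\pi(\Sigma_0)=0$ and $P(\Delta)\cap\Sigma_0^\perp=P(\Delta)\cap U_\cN$. By duality, $\pi^{-1}(K_\cN)$ is the closure of $K+\R\Sigma_0$. A matrix $Y$ is in $K+\R\Sigma_0$ if and only if $\Sigma_0+tY\in K$ for all small $t>0$. Thus, if the $f_l$ satisfy \eqref{eq:sandwich} for $K$, then the lowest non-zero coefficients in $t$ of $f_l(\Sigma_0+tY)$ satisfy it for $\pi^{-1}(K_\cN)$. Now apply Lemma~\ref{lem:section} to a right inverse of $\pi$.

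If $\Phi$ is a face of $K_\cN$, then $K\cap\pi^{-1}(\Phi)$ is a face of $K$ that contains $\Sigma_0$. A matrix in $P(\Delta)$ that exposes it lies in $U_\cN$ and exposes $\Phi$.
\end{proof}

\begin{corollary}\label{cor:minors}
If $\Delta$ is mild and $\{a,b\}$ is any edge, then the following complexes are mild:
\begin{itemize}
\item[(i)] every induced subcomplex of $\Delta$;
\item[(ii)] the complex $(\Delta-\{a,b\})\cup(\{s\}*\lk(\{a,b\}))$, where $s$ is a new vertex;
\item[(iii)] the complex $\Delta/ab$ obtained by identifying $a$ and $b$, provided that no hollow triangle contains $\{a,b\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Delta'$ be the complex in (i) or (ii). Define an injective matrix $M$ by $Me_i=e_i$ for the old vertices and, in (ii), $Me_s=e_a+e_b$. If $M\Sigma'M^T$ is a sum of matrices $zz^T$, then each $z$ has the form $Mz'$. Moreover, $\supp(Mz')\in\Delta$ if and only if $\supp(z')\in\Delta'$. So $K(\Delta')$ is the preimage of $K(\Delta)$ under $\Sigma'\mapsto M\Sigma'M^T$, and Lemma~\ref{lem:section} applies.

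In (iii), let $\cN$ consist of the edge $\{a,b\}$. Every common neighbor of $a$ and $b$ forms a triangle with them. Hence, pulling back matrices as in \cite{Shu1} is an isomorphism $\SSS(\Delta/ab)\to U_\cN$. It carries $P(\Delta/ab)$ onto $P(\Delta)\cap U_\cN$, so $K(\Delta/ab)$ is linearly isomorphic to $K_\cN$.
\end{proof}

\section{Line metrics}\label{sec:metrics}

A \emph{line metric} on $\Delta$ assigns lengths $d_{ij}\ge0$ to the edges such that every face $F$ has a \emph{placement}, meaning a map $\psi:F\to\R$ with $|\psi(i)-\psi(j)|=d_{ij}$. Two placements of a face differ by an isometry of $\R$. An edge is \emph{positive} if its length is. Two positive edges are in the same \emph{class} if a gallery of positive edges joins them. All positive edges of one face are in the same class.

\begin{proposition}\label{prop:radius}
Let $\Delta$ be mild, $d$ a line metric on $\Delta$, and $\cE$ a class of positive edges. Then there are numbers $\rho_i\ge0$, $i\in V$, such that
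\begin{itemize}
\item[(a)] every face containing an edge of $\cE$ has a placement with $|\psi(i)|=\rho_i$ for all its vertices $i$, and
\item[(b)] $\rho_i=\rho_j$ for every edge $\{i,j\}\notin\cE$.
\end{itemize}
\end{proposition}

We call $\rho$ a \emph{radius function} for $\cE$. In the generically basic case, the proof uses the classical obstruction that a boundary hypersurface continues into the interior; see \cite{AR,Sinn}. The matrices of cosines that it involves generalize the extreme rays found for the boundary of a tetrahedron in \cite{GKS}.

\begin{proof}
Setting all lengths outside $\cE$ to zero gives another line metric, so we assume that $\cE$ contains all positive edges. We may also assume that $\Delta$ is connected. Let $\cN$ be the set of edges of length zero. Every vertex is then joined to an edge of $\cE$ by a possibly empty path in $\cN$.

\smallskip
\emph{(Facially exposed case)} The matrices $zz^T\in K(\Delta)$ with $\sum z_i=0$ generate a face $\Phi_1$ of $K(\Delta)$. For such $z$ and a placement $\psi$ of its support,
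\[
\sum_{i\neq j}d_{ij}^2z_iz_j=-2\Bigl(\sum_i\psi(i)z_i\Bigr)^2.
\]
So the generators for which this vanishes generate a face $\Phi_2$ of $\Phi_1$, and thus of $K(\Delta)$. Let $Y\in P(\Delta)$ expose $\Phi_2$. For a face $F$ with placement $\psi$, the matrix $Y_F$ annihilates all vectors orthogonal to $\psi$ and to the all-ones vector $\mathbf1$. In particular, $Y_{ii}=Y_{jj}$ on $\cN$. If $F$ contains a positive edge $\{i,j\}$, then $(e_i-e_j)^TY(e_i-e_j)>0$. After translating $\psi$, we can then write
\[
Y_F=\lambda\psi\psi^T+\kappa\mathbf1\mathbf1^T,\qquad\lambda>0.
\]
Here $\lambda d_{ij}^2=Y_{ii}-2Y_{ij}+Y_{jj}$ and $\lambda\kappa d_{ij}^2=Y_{ii}Y_{jj}-Y_{ij}^2$. Since $\cE$ is a single class, $\lambda$ and $\kappa$ do not depend on $F$. Take $\rho_i=\sqrt{(Y_{ii}-\kappa)/\lambda}$.

\smallskip
\emph{(Generically basic case)} Suppose there is no radius function. We show in four steps that $K_\cN$ is not generically basic, contrary to Lemma~\ref{lem:collapse}.

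\emph{Step 1: a family of matrices.} Let $\bar V$ be the set of components of the graph $(V,\cN)$. Let $\bar\cE$ be obtained from $\cE$ by identifying $\{i,k\}$ with $\{j,k\}$ whenever $\{i,j,k\}$ is a triangle and $\{i,j\}\in\cN$. The entries indexed by $\bar V$ and $\bar\cE$ are coordinates on $U=U_\cN$. For $r\in\C^{\bar V}$ and $\delta\in\C^{\bar\cE}$, define $X=X(r,\delta)\in U\otimes\C$ by
\[
X_{ii}=r_i^2,\qquad X_{ij}=r_ir_j\cos\delta_{ij}\quad\text{for }\{i,j\}\in\cE.
\]
A placement orders the vertices of a reduced face, uniquely up to reversal. Let $\Omega\subseteq\R^{\bar\cE}$ be the subspace given by the equations $\delta_{ik}=\delta_{ij}+\delta_{jk}$ for all reduced triangles with middle vertex $j$. Note that $d\in\Omega$.

Restrict to $\delta\in\Omega\otimes\C$, with all $r_i$ and all $\sin\delta_{ij}$ non-zero. On a reduced face $F$ with $|F|\ge2$, the $\delta_{ij}$ are, up to sign, differences of numbers $\theta_i$. So $X_F$ is the matrix of dot products of the vectors $r_i(\cos\theta_i,\sin\theta_i)$. It has rank two, and its $2\times2$ principal minors are non-zero. Let $Z_F$ be the unique matrix whose columns are a basis of $\ker X_F$ and whose last $|F|-2$ rows form the identity. It is holomorphic in $(r,\delta)$, and real whenever $X$ is real. For complex symmetric matrices $M_F$, put
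\[
\Psi(r,\delta,M)=\sum_{F\text{ reduced},\ |F|\ge3}\pi\bigl(Z_FM_FZ_F^T\bigr),
\]
where the summands are padded with zeros. The map $\Psi$ is holomorphic on a connected open subset $\mathcal D$ of a complex vector space.

\emph{Step 2: rigidity.} Call a point of $\mathcal D$ \emph{rigid} if the multiples of $X$ are the only $Y\in U\otimes\C$ with $Y_FZ_F=0$ for all $F$. We claim that this holds for $r=\mathbf1$ and $\delta=\sqrt{-1}\,d$, where $X_{ij}=\cosh d_{ij}$. It is enough to consider real $Y$. Let $F$ be reduced with $|F|\ge2$ and placement $\psi$. The vectors $u=(e^{\psi(i)})$ and $v=(e^{-\psi(i)})$ span the range of $X_F=(uv^T+vu^T)/2$. Hence,
\[
Y_F=\alpha uu^T+\beta vv^T+\mu X_F.
\]
The numbers $\mu$ and $\kappa=\alpha\beta$, and the condition $\alpha=\beta=0$, do not depend on $\psi$. They can be read off from the length and the $2\times2$ submatrix of $Y$ of any edge of $F$. The two positive edges of a non-reduced triangle have equal lengths and equal submatrices. Since $\cE$ is a single class, these three data are the same for all $F$. Subtracting a multiple of $X$, we assume $\mu=0$.

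If $\alpha=\beta=0$, then $Y=0$ as claimed. Otherwise, choose each placement so that $|\alpha|=|\beta|$ if $\kappa\ne0$, and so that $|\alpha|=1$ and $\beta=0$ if $\kappa=0$. Then $|Y_{ii}|$ equals
\[
2\sqrt{\kappa}\cosh(2|\psi(i)|),\qquad 2\sqrt{-\kappa}\sinh(2|\psi(i)|),\qquad\text{or}\qquad e^{2\psi(i)},
\]
according as $\kappa$ is positive, negative or zero. In each case $|\psi(i)|$ is a function of $Y_{ii}$ that does not depend on $F$. As $Y_{ii}=Y_{jj}$ on $\cN$, this gives a radius function, which we have excluded. The claim follows. Being rigid is a maximal rank condition, so the non-rigid points form a proper analytic subset of $\mathcal D$.

\emph{Step 3: two real forms.} Consider points of $\mathcal D$ with $r$ real and all $M_F$ real and positive definite. Call such a point \emph{elliptic} if $\delta\in\Omega$ and \emph{hyperbolic} if $\delta\in\sqrt{-1}\,\Omega$. In both cases $\Psi\in K_\cN$.

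At a rigid hyperbolic point, $\Psi$ is in the interior of $K_\cN$. Indeed, let $Y\in P(\Delta)\cap U$ satisfy $\langle\Psi,Y\rangle=0$. Then all $Y_FZ_F=0$, so $Y$ is a multiple of $X$. But $X$ is indefinite on each positive edge, so $Y=0$.

At an elliptic point, $X\in P(\Delta)\cap U$ and $\langle\Psi,X\rangle=0$. So $\Psi$ is on the boundary of $K_\cN$, and the differential of $\Psi$ on the elliptic points has rank less than $\dim U$. We show that the rank is $\dim U-1$ if the point is rigid. Let $Y\in U$ annihilate the image of the differential. Varying $M$ gives $Z_F^TY_FZ_F=0$. The map $X:\R^{\bar V}\times\R^{\bar\cE}\to U$ has invertible differential, so $Y$ is the derivative of $X$ in some direction $(\dot r,\dot\delta)$. For a reduced triangle $F=\{i,j,k\}$ with middle vertex $j$, the equation $Z_F^TY_FZ_F=0$ says that
\[
\det X_F=r_i^2r_j^2r_k^2\bigl(\cos\delta_{ik}-\cos(\delta_{ij}+\delta_{jk})\bigr)\bigl(\cos(\delta_{ij}-\delta_{jk})-\cos\delta_{ik}\bigr)
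\]
has derivative zero in this direction. That derivative is
\[
-2r_i^2r_j^2r_k^2\sin\delta_{ij}\sin\delta_{jk}\sin\delta_{ik}\,(\dot\delta_{ik}-\dot\delta_{ij}-\dot\delta_{jk}).
\]
Therefore $\dot\delta\in\Omega$, and we may differentiate $\Psi$ in the direction $(\dot r,\dot\delta,0)$. Differentiating $X_FZ_F=0$ gives $Y_FZ_F=-X_F\dot Z_F$. Thus
\[
0=\langle\dot\Psi,Y\rangle=2\sum_F\tr\bigl(M_F\dot Z_F^TY_FZ_F\bigr)=-2\sum_F\tr\bigl(M_F\dot Z_F^TX_F\dot Z_F\bigr).
\]
Since $M_F\succ0$ and $X_F\succeq0$, we get $X_F\dot Z_F=0$ and so $Y_FZ_F=0$. By rigidity, $Y\in\R X$, as required.

\emph{Step 4: orders of vanishing.} Suppose polynomials $f_l$ satisfy \eqref{eq:sandwich} for $K_\cN$. Let $k_l$ be the least order of a partial derivative of $f_l$ that does not vanish identically on $\Psi(\mathcal D)$. Outside a proper analytic subset of $\mathcal D$, every point is rigid and each $f_l$ vanishes at its image to order exactly $k_l$. The elliptic points form a non-empty open subset of a real form of the ambient complex space, and so do the hyperbolic points. By the identity theorem, there are points of both kinds outside the analytic subset.

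Such a hyperbolic point maps to the interior of $K_\cN$, where $f_l\ge0$. So every $k_l$ is even. Near such an elliptic point, the constant rank theorem shows that $\Psi$ traces out a smooth analytic hypersurface $\{\ell=0\}$ in the boundary of $K_\cN$. Locally $f_l=\ell^{k_l}u_l$ with $u_l$ non-vanishing. Interior points of $K_\cN$ come arbitrarily close, so $u_l>0$. Hence, all $f_l$ are positive on both sides of the hypersurface. By \eqref{eq:sandwich}, the closed cone $K_\cN$ then contains a neighborhood of a boundary point, which is absurd.
\end{proof}

We will use the proposition in the following way. Given a placement $\psi$ of a face containing an edge of $\cE$, there is a point $c\in\R$ with $|\psi(i)-c|=\rho_i$ for all vertices $i$ of the face. We call it the \emph{center} of $\psi$. A point of $\R$ is determined by its distances from two distinct points. So the center is unique, and \emph{two placements that agree on an edge of $\cE$ have the same center}. Note also that $d_{ij}=|\rho_i\pm\rho_j|$ on $\cE$.

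\section{Homology}\label{sec:homology}

From now on, homology has coefficients in $\mathbb F_2$ unless stated otherwise. A \emph{hole} is an induced subcomplex that consists of the vertices and edges of a cycle. Hollow triangles count as holes.

\begin{lemma}\label{lem:spoke}
Let $\Delta$ be mild, $v$ a vertex, and $a$ a vertex of a hole $C$ of $\lk(v)$. Then no hollow triangle contains $\{v,a\}$. Moreover, the boundary of a tetrahedron is not mild.
\end{lemma}

\begin{proof}
Suppose $\{v,a,t\}$ is a hollow triangle. We may pass to the subcomplex induced by $v$, $t$ and the vertices of $C$. Let $b,b'$ be the neighbors of $a$ on $C$. They differ from $t$, and the only faces properly containing $\{v,a\}$ are $\{v,a,b\}$ and $\{v,a,b'\}$.

Choose real numbers $f_i$, $i\ne v,a$, that are linearly independent over $\mathbb Q$. Put $f_v=0$ and $f_a=f_b+f_{b'}$. Let $d_{ij}=|f_i-f_j|$ on all edges, except that
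\[
d_{va}=|f_b-f_{b'}|.
\]
This is a line metric. Faces not containing $\{v,a\}$ are placed by $f$. The triangles $\{v,a,b\}$ and $\{v,a,b'\}$ are placed by $f$ with $a$ moved to $f_b-f_{b'}$ and to $f_{b'}-f_b$, respectively.

Let $\rho$ be a radius function for the class $\cE$ of $\{v,a\}$. Going around $C$ from $b$ to $b'$, we see that these placements of the triangles of $\{v\}*C$ have a common center $c$. Both positions of $a$ are at distance $\rho_a$ from $c$. So $c=0$, $\rho_v=0$ and $\rho_a=|f_b-f_{b'}|$. Next, $\rho_t$ is $|f_t|$ or $0$, depending on whether or not $\{v,t\}\in\cE$. Finally, the edge $\{a,t\}$ gives either $|f_b+f_{b'}-f_t|=|\rho_a\pm\rho_t|$ or $\rho_a=\rho_t$. All these equations contradict linear independence.

On the boundary of the tetrahedron $\{v,a,b,b'\}$, use the same metric. The placement $f$ of $\{a,b,b'\}$ has the same center $0$ as the placement $f$ of $\{v,b,b'\}$. So $|f_b+f_{b'}|=\rho_a=|f_b-f_{b'}|$, again a contradiction.
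\end{proof}

For a vertex $u$ of any complex $\Theta$, the Mayer--Vietoris sequence reads
\begin{equation}\label{eq:MV}
\cdots\to\tilde H_{j+1}(\Theta)\to\tilde H_j(\lk(u))\to\tilde H_j(\Theta-u)\to\tilde H_j(\Theta)\to\cdots.
\end{equation}

\begin{proposition}\label{prop:leray}
If $\Delta$ is mild, then $H_j(\Theta)=0$ for all $j\ge2$ and all induced subcomplexes $\Theta$ of $\Delta$ or of $\tilde\Delta$.
\end{proposition}

\begin{proof}
Suppose some mild complex has $H_k\ne0$ for some $k\ge2$, and let $\Delta$ be one with the fewest vertices. Fix a vertex $v$ with link $L$. By minimality and \eqref{eq:MV}, $H_k(\Delta)$ injects into $H_{k-1}(L)$. In particular, $v$ has a neighbor $w$. Put $\Lambda=\lk(\{v,w\})$ and $\Gamma=\Delta-\{v,w\}$.

The complex $\Gamma\cup(\{s\}*\Lambda)$ of Corollary~\ref{cor:minors}(ii) has fewer vertices than $\Delta$. So \eqref{eq:MV} shows that $H_j(\Lambda)\to H_j(\Gamma)$ is injective for $j\ge1$. Then $H_j(\Lambda)\to H_j(L-w)$ is injective as well. Applying \eqref{eq:MV} to the vertex $v$ of $\Delta-w$ gives $H_j(L-w)=0$ for $j\ge2$. Applying it to the vertex $w$ of $L$ now gives $H_j(L)=0$ for $j\ge2$. Hence, $k=2$ and $H_1(L)\ne0$.

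A shortest cycle that is non-zero in $H_1(L)$ is a hole of $L$. Let $a$ be one of its vertices. By Lemma~\ref{lem:spoke}, no hollow triangle contains $\{v,a\}$. A minimal non-face with four or more elements would induce a sphere of dimension at least two. By minimality and since $k=2$, $\Delta$ would be the boundary of a tetrahedron, which the same lemma excludes. So no minimal non-face contains $\{v,a\}$.

This is the link condition of \cite{DEGN}, and it implies that contracting $\{v,a\}$ preserves homology. Indeed, the closed stars of $v$ and $a$ meet in the closed star of $\{v,a\}$, so their union $B$ is contractible. With $\Gamma'=\Delta-\{v,a\}$, we have $\Delta=\Gamma'\cup B$ and $\Delta/va=\Gamma'\cup(\{v\}*(\Gamma'\cap B))$. Both have reduced homology $H_*(\Gamma',\Gamma'\cap B)$. But $\Delta/va$ is mild by Corollary~\ref{cor:minors}(iii), which contradicts minimality.

This proves the claim for induced subcomplexes of any mild $\Delta$. By \eqref{eq:MV}, their vertex links have no homology in degrees $j\ge2$ either. Each vertex link in an induced subcomplex of $\tilde\Delta$ is isomorphic to one of these links. Moreover, $H_j(\tilde\Delta)=H_j(\Delta)=0$ for $j\ge2$, because the two chain complexes agree in positive degrees. Deleting vertices of $\tilde\Delta$ one at a time and using \eqref{eq:MV} completes the proof.
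\end{proof}

\section{Existence of roots}\label{sec:existence}

A set $W$ of vertices is \emph{twisted} if it is connected and the subcomplex it induces has a non-trivial signing. The latter means that this subcomplex has $H_1\ne0$. By Lemma~\ref{lem:root} and Proposition~\ref{prop:leray}, a vertex of a plate of a mild complex is a root if it lies in no twisted set of the plate.

\begin{lemma}\label{lem:tied}
A plate $Q$ of a mild complex has at most one tied pair, and tied vertices are roots.
\end{lemma}

\begin{proof}
A line metric on $Q$ extends to $\Delta$ by giving all other edges length zero. By Proposition~\ref{prop:radius}(b), a radius function, pulled back to $Q$, takes equal values on tied vertices.

First choose distinct numbers $f_i$ for the vertices of $Q$, with distinct pairwise sums, and let $d_{ij}=|f_i-f_j|$. The edges of $Q$ form one class, so the placements given by $f$ have a common center $c$. A tied pair $a,b$ satisfies $f_a+f_b=2c$. Hence, there is at most one.

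Now suppose $a,b$ are tied and $a$ lies in a twisted set $W$ of $Q$, with non-trivial signing $\eps$. Choose distinct numbers $w_i>0$ for $i\in W$, and put $w_i=0$ otherwise. Extend $\eps$ by $1$ to the other edges of $Q$, and let $d_{ij}=|w_i-\eps_{ij}w_j|$. A face containing $k\in W$ has the placement $i\mapsto\eps_{ki}w_i$, so $d$ is a line metric. Its positive edges are those that meet $W$. They form one class, since $W$ and all links are connected.

As $\lk(k)$ is connected, the center of the placement $i\mapsto\eps_{ki}w_i$ is a number $c_k$ that depends only on $k$. For an edge $\{k,l\}\subseteq W$ we have $c_l=\eps_{kl}c_k$. Since $\eps$ is non-trivial on $W$, all $c_k$ vanish. So $\rho=w$ on $W\cup N(W)$, and by (b) on all of $Q$. This gives $w_a=w_b$, a contradiction.
\end{proof}

It remains to find a root in a plate without tied vertices. Below, maximal means maximal under inclusion.

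\begin{lemma}\label{lem:maximal}
Let $W$ be a maximal twisted set in a mild complex $\Delta$, with non-trivial signing $\eps$. Then $N(W)$ is a face. For each $s\in N(W)$, the complex $\lk(s)_W$ is connected and contains a closed walk along which $\eps$ has product $-1$.
\end{lemma}

\begin{proof}
By maximality and Proposition~\ref{prop:leray}, $\Delta_{W\cup U}$ is acyclic for all non-empty $U\subseteq N(W)$, whereas $\chi(\Delta_W)<1$. So $N(W)$ is a face by \eqref{eq:euler}. By \eqref{eq:MV}, the inclusion of $\lk(s)_W$ in $\Delta_W$ is an isomorphism in homology. This gives the other claims.
\end{proof}

\begin{lemma}\label{lem:two}
Let $W_1,W_2$ be maximal twisted sets in a mild complex $\Delta$. Put
\[
T_1=N(W_1)\cap W_2,\qquad T_2=N(W_2)\cap W_1,\qquad \Delta'=\Delta-(N(W_1)\cap N(W_2)).
\]
Then there is no gallery in $\Delta'$ that begins with an edge from $T_1$ to $W_1$, ends with an edge from $T_2$ to $W_2$, and has no edge contained in $T_1$ or in $T_2$.
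\end{lemma}

\begin{proof}
Suppose there is such a gallery. Then $T_1$ and $T_2$ are disjoint non-empty faces. The face $N(W_1)$ meets $W_2$, so it lies in $W_2\cup N(W_2)$, and likewise with the indices exchanged. Hence, $\Delta'-T_k=\Delta-N(W_k)$ for $k=1,2$, and $W_k$ is a connected component of this complex. Let $\eps_k$ be a signing of $\Delta'-T_k$ that is non-trivial on $W_k$.

We build a line metric from a cocycle with local coefficients. Call a face of $\Delta'$ \emph{free} if it is contained in neither $T_1$ nor $T_2$. For each free face $\sigma$, choose vertices $b_k(\sigma)\in\sigma\setminus T_k$. For free faces $\sigma\subseteq\tau$, put
\[
\eta(\tau,\sigma)=\eps_1\bigl(b_1(\tau),b_1(\sigma)\bigr)\,\eps_2\bigl(b_2(\tau),b_2(\sigma)\bigr).
\]
These signs are multiplicative along chains of free faces. Take the integer cochains supported on free faces, and multiply each incidence number in the coboundary operator by the corresponding sign $\eta$. The result is a cochain complex $C^\bullet$. Its reduction modulo $2$ is the cochain complex of $\Delta'$ relative to the two simplices $T_1$ and $T_2$.

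By Proposition~\ref{prop:leray}, $H^2(C^\bullet/2)=H^2(\Delta')=0$. So multiplication by $2$ is surjective on the finitely generated group $H^2(C^\bullet)$, and hence also injective. It follows that every $1$-cocycle of $C^\bullet/2$ lifts to a cocycle of $C^\bullet$. In particular, there is a $1$-cocycle $\omega$ of $C^\bullet$ that is odd precisely on the edges with exactly one vertex in $T_2$. Adding twice the coboundary of a generic integer $0$-cochain makes $\omega$ non-zero on all edges not contained in $T_1\cup T_2$. On edges from $T_1$ to $T_2$ it is odd, so it is non-zero on all free edges.

On a free face $\tau$, the numbers $\eta(\tau,e)\omega(e)$, extended by zero to edges that are not free, form an ordinary $1$-cocycle. They are thus the differences of a function on $\tau$. So $d=|\omega|$ is a line metric on the mild complex $\Delta'$, and its positive edges are the free ones. Let $\rho$ be a radius function for the class $\cE$ that contains the given gallery.

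Let $s\in T_1$ be a vertex of the first edge of the gallery. We claim that $\rho_s=0$. By Lemma~\ref{lem:maximal}, all edges from $s$ to $W_1$ are in $\cE$, and $\lk(s)_{W_1}$ contains a closed walk $x_0,\dots,x_n=x_0$ along which $\eps_1$ has product $-1$. Let $e_l$ be the oriented edge $(s,x_l)$ and $\tau_l=\{s,x_l,x_{l+1}\}$. Define
\[
\zeta_0=1,\qquad\zeta_{l+1}=\zeta_l\,\eta(\tau_l,e_l)\,\eta(\tau_l,e_{l+1}).
\]
Then $\tau_l$ has the placement $s\mapsto0$, $x_l\mapsto\zeta_l\omega(e_l)$, $x_{l+1}\mapsto\zeta_{l+1}\omega(e_{l+1})$. Consecutive placements agree on an edge, so all have the same center $c$. Since $b_1(e_l)=x_l$ and $s\notin T_2$,
\[
\eta(\tau_l,e_l)\,\eta(\tau_l,e_{l+1})=\eps_1(x_l,x_{l+1})\,\eps_2(s,b_2(e_l))\,\eps_2(s,b_2(e_{l+1})).
\]
Multiplying over $l$ gives $\zeta_n=-1$. So $\omega(e_0)$ and $-\omega(e_0)$ are both at distance $\rho_{x_0}$ from $c$. Therefore $c=0$ and $\rho_s=0$.

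By symmetry, $\rho_{s'}=0$ for the vertex $s'\in T_2$ of the last edge. The edges of the gallery contain a path from $s$ to $s'$. Along it $d_{ij}=|\rho_i\pm\rho_j|$, so the $\rho_i$ are integers and $d_{ij}\equiv\rho_i+\rho_j\pmod2$. The total length of the path is thus even. But the path starts outside $T_2$ and ends in $T_2$, so its length is odd by the choice of $\omega$.
\end{proof}

\begin{proposition}\label{prop:nec}
Every mild complex satisfies \textup{(T)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tied}, we only need to show that a plate without tied vertices has a root. By Lemma~\ref{lem:embed}, such a plate is an induced subcomplex and hence mild. So we may assume that it is all of $\Delta$.

We first show that $V$ is not twisted. Suppose it is. Then $\chi(\Delta)<1$, and the real homology vanishes in degrees at least two by Proposition~\ref{prop:leray} and the universal coefficient theorem. So there is a real $1$-cocycle $\omega$ that is not a coboundary. After adding a generic coboundary, $\omega$ is non-zero on every edge. Then $|\omega|$ is a line metric with a single class. Each face with an edge has a unique placement with center $0$ and $\psi(j)-\psi(i)=\omega(i,j)$. These placements agree on common edges. Since links are connected, they agree on common vertices. This makes $\omega$ a coboundary, a contradiction.

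Now suppose there is no root. Then every vertex lies in a maximal twisted set. Fix one such set $W_1$. As $W_1\neq V$, the face $S_1=N(W_1)$ is non-empty. Choose a maximal twisted set $W_2$ with $|S_1\cap W_2|$ as large as possible.

We claim that $S_1\subseteq W_2$. Otherwise, take $s\in S_1\setminus W_2$ and a maximal twisted set $W_3\ni s$. By the choice of $W_2$, there is $s'\in(S_1\cap W_2)\setminus W_3$. Then $\{s,s'\}$ is an edge with $s\in N(W_2)\cap W_3$ and $s'\in N(W_3)\cap W_2$. The gallery consisting of this edge contradicts Lemma~\ref{lem:two}.

Consequently, the face $S_2=N(W_2)$ is disjoint from $S_1$. It meets $W_1$, for otherwise $W_1$, which is connected and has a neighbor in $W_2$, would be a proper subset of $W_2$. Hence, $S_2\subseteq W_1$. In the notation of Lemma~\ref{lem:two}, we have $T_k=S_k$ and $\Delta'=\Delta$.

Take a shortest gallery $e_0,\dots,e_n$ such that $e_0$ meets $S_1$ and $e_n$ meets $S_2$. If $n=0$, it contradicts Lemma~\ref{lem:two}. If $n\ge1$, then $e_1\cup\dots\cup e_n$ is connected, avoids $S_1$ and meets $W_1$. So it lies in $W_1$, and $e_0$ is an edge from $S_1$ to $W_1$. In the same way, $e_0\cup\dots\cup e_{n-1}\subseteq W_2$, and $e_n$ is an edge from $S_2$ to $W_2$. This contradicts Lemma~\ref{lem:two} once more.
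\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Statistical models}\label{sec:statistics}

Let $H_F$, $F\in\Delta$, be independent standard normal hidden variables, and suppose we observe $Y_i=\sum_{F\ni i}\gamma_{i,F}H_F$ for $i\in V$. The possible covariance matrices of $Y$ form the cone $K(\Delta)$ \cite[\S6]{DY}. For tame $\Delta$, Theorem~\ref{thm:main} gives a complete list of the inequality constraints of this model.

For any other $\Delta$, no finite list of weak or strict polynomial inequalities describes the model, even up to a set of Lebesgue measure zero. Indeed, an open set of measure zero is empty, so the non-zero polynomials in such a list would satisfy \eqref{eq:sandwich}. Then $\Delta$ would be mild, and hence tame.

As an illustration, consider the cycle model of Drton and Yu with a random vector observed at each node.

\begin{corollary}
Let $B_1,\dots,B_n$, $n\ge3$, be disjoint non-empty sets, and let $\Delta$ have the facets $B_i\cup B_{i+1}$, with indices read modulo $n$. Then $K(\Delta)$ is basic closed if and only if some $B_i$ has a single element. In that case it is described by \eqref{eq:signs}.
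\end{corollary}

\begin{proof}
The link of a vertex in $B_i$ is disconnected exactly when $|B_i|=1$. If this never happens, then $\Delta$ is a single plate. Each vertex lies on a hole with one vertex from every $B_i$, so there is no root by Lemma~\ref{lem:root}.

Otherwise, the plates are the chains of facets between consecutive singletons. Each is the clique complex of a connected chordal graph, and its two ends form its only tied pair. So (T) holds. Deleting the ends leaves the clique complex of a chordal graph. Its cone is a spectrahedron by \cite[Cor.~3.2]{DY}, so it is tame. Corollary~\ref{cor:algorithm} now shows that $\Delta$ is tame.
\end{proof}

\end{document}
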